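\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,centering,vscale=0.77,hscale=0.77]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of uniqueness and asymptotic stability of the invariant
measure for the 2D Navier-Stokes equations with multiplicative noise}
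\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferrario and Zanella proved that the two-dimensional Navier-Stokes equations have
a unique, asymptotically stable invariant measure when they are driven by a
multiplicative noise of at most linear growth that acts on enough low modes. We
give a short proof of their theorem. It treats bounded, sublinear and linear
growth together, uses only second moments and one controlled equation, and
quotes no coupling criterion. The main step is a zero-one law for the events
that do not distinguish between paths approaching each other at infinity. For
linear growth the result also improves: the lower bound on the viscosity that
gives existence already gives uniqueness and stability, which were known above
$3$ and $11$ times that bound.
\end{abstract}

\noindent
\textbf{Keywords:} stochastic Navier-Stokes equations, multiplicative noise,
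invariant measure, asymptotic stability, Foias-Prodi estimate, zero-one law.
\\
\textbf{MSC:} 35Q30, 35R60, 60F20, 60G10, 60H15.

\tableofcontents

\section{Introduction}

Much of the ergodic theory of dissipative stochastic partial differential
equations rests on the observation of Foias and Prodi \cite{FP} that finitely
many modes determine the long time behavior of a solution. If the noise acts on
these modes, one solution can be steered towards another by shifting the Wiener
process, and the Girsanov theorem measures the cost of the shift. We refer to
\cite{EMS}, \cite{HMS} and the references therein.

In \cite{GHMR} Glatt-Holtz, Mattingly and Richards turned this idea into a
convenient criterion for the uniqueness of the invariant measure, building on
the work of Hairer, Mattingly and Scheutzow \cite{HMS}. In \cite{KS} Kulik and
Scheutzow found a companion criterion for the convergence of the transition
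probabilities. The second criterion asks for more, since the steering has to
succeed with probability tending to one. Its proof is also harder: it goes
through measurable selections of optimal couplings and the mixing of the
stationary process.

Ferrario and Zanella \cite{FZ} applied both criteria to the Navier-Stokes
equations
\begin{equation}\label{NS}
\begin{cases}
\dd u+[-\nu\Delta u+(u\cdot\nabla)u+\nabla p]\,\dd t=f\,\dd t+G(u)\,\dd W,\\
\nabla\cdot u=0,\qquad u|_{\partial D}=0,
\end{cases}
\end{equation}
in a smooth bounded domain $D\subset\mathbb R^2$; see also their review
\cite{FZ2}. Here $u$ is the velocity, $p$ the pressure, $\nu>0$ the viscosity,
$f$ a deterministic force and $W$ a Wiener process. The coefficient $G$ may be
bounded, or grow sublinearly or linearly. To check the two criteria they prove
higher moment bounds for \eqref{NS} and for a controlled equation. From these
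and from martingale inequalities they derive, for each growth condition, a tail
estimate for a stopping time and a rate of synchronization in mean square. They
then use one generalized coupling for uniqueness and another for stability. When
$G$ grows linearly with slope $\tilde K_3$, existence, uniqueness and stability
are obtained, respectively, for
\begin{equation}\label{three}
\nu>\frac{\tilde K_3^2}{2\lambda_1},\qquad
\nu>\frac{3\tilde K_3^2}{2\lambda_1},\qquad
\nu>\frac{11\tilde K_3^2}{2\lambda_1},
\end{equation}
where $\lambda_1$ is the first eigenvalue of the Stokes operator.

Other proofs are available when $G$ is bounded. Odasso \cite{Oda} obtains
exponential mixing by a coupling construction. Liu \cite{Liu} obtains asymptotic
stability for $f=0$ by proving eventual continuity and uniform irreducibility
and then applying a criterion from \cite{GLLL}. For unbounded $G$ the only
method we know is that of \cite{FZ}, which was recently adapted to
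shear-thickening fluids in \cite{Bun}.

The aim of this paper is to prove the theorem of \cite{FZ} by a shorter
argument, which needs only the first condition in \eqref{three}. There are three
steps.
\begin{enumerate}
\item Every solution is steered towards \emph{one} reference solution, whose
enstrophy has to be controlled only on an event of positive probability. The
Birkhoff theorem supplies such a solution. This replaces all the higher moments
and tail estimates.
\item The control is truncated at a deterministic, exponentially decreasing
level, so that its cost is bounded. This gives a Doeblin-type lower bound for
the probability of \emph{asymptotic} events, that is, events which do not
distinguish two paths whose distance tends to zero.
\item By martingale convergence, the lower bound forces asymptotic events to be
trivial. The Banach-Saks theorem turns this into convergence of the transition
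probabilities, and uniqueness follows. This replaces both abstract criteria.
\end{enumerate}
Apart from well posedness, only textbook theorems are quoted.

Several ingredients come from earlier work. The feedback control on the low
modes is that of \cite{GHMR} and \cite{FZ}, and our truncation is a variant of
their stopping. The weighted estimate of Section \ref{sec_FP} is essentially the
one in \cite[Section 4.1]{FZ}; see also \cite{Sch} and \cite{Oda}. The existence
proof is the usual one, as in \cite{FG} and \cite{FZ}. Time averages of the
enstrophy along stationary solutions already appear in \cite{EMS}. Our zero-one
law follows the martingale approach to Orey's theorem, for which see Blackwell
and Freedman \cite{BF}. It is closest to the local zero-two law of Tong and van
Handel \cite[Theorem 2.1]{TvH}, who reach weak convergence by adding an
auxiliary Gaussian noise to the observables. Finally, averages along a sequence
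of times are used in \cite[Section 3]{KS}. There their convergence is deduced
from mixing, which has to be proved first; here it comes from the Banach-Saks
theorem.

The paper is organized as follows. Section \ref{sec_setting} contains the
assumptions and the main theorem, Section \ref{sec_wp} the well posedness and
Section \ref{sec_FP} the Foias-Prodi estimate. The theorem is proved in Section
\ref{sec_erg} and commented on in Section \ref{sec_final}. The energy estimate
is in Appendix \ref{app}.

\section{Setting and main results}\label{sec_setting}

We use the standard functional setting; see \cite{Tem}. The spaces $H$ and $V$
are the closures, in $[L^2(D)]^2$ and $[H^1(D)]^2$, of the smooth divergence-free
fields with compact support in $D$. The norm of $V$ is
$\|x\|_V=\|\nabla x\|_{L^2}$, and we put $\|x\|_V=\infty$ for
$x\in H\setminus V$. Closed balls of $V$ are compact in $H$. The bracket
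$\langle\cdot,\cdot\rangle$ stands both for the scalar product of $H$ and for
the duality between $V^*$ and $V$.

The Stokes operator $A$ has an orthonormal basis of eigenvectors, with
eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ tending to infinity. If $\Pi_M$
is the orthogonal projection onto the span of the first $M$ eigenvectors, then
\begin{equation}\label{poincare}
\lambda_1\|x\|_H^2\le\|x\|_V^2,\qquad
\lambda_M\|x\|_H^2\le\|x\|_V^2+\lambda_M\|\Pi_Mx\|_H^2 .
\end{equation}
The form $\langle B(x,y),w\rangle=\int_D(x\cdot\nabla)y\cdot w$ on $V^3$ is
antisymmetric in $(y,w)$. The H\"older and Ladyzhenskaya inequalities give
\begin{equation}\label{lady}
|\langle B(w,x),w\rangle|\le\|w\|_{L^4}^2\|x\|_V\le\|w\|_H\|w\|_V\|x\|_V .
\end{equation}
(For the constant $1$, apply the planar Sobolev inequality
$\|\psi\|_{L^2}\le\frac12\|\nabla\psi\|_{L^1}$ to $\psi=|w|^2$.)

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$,
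defined on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ that
satisfies the usual conditions. The coefficient $G$ maps $H$ into the
Hilbert-Schmidt operators from $U$ to $H$, whose norm is written
$\|\cdot\|_{HS}$. The hypotheses are those of \cite{FZ}.

\begin{Assumption}\label{ass}\mbox{}
\begin{itemize}
\item[\textbf{(G1)}] For some $L_G>0$ and all $x,y\in H$,
$\|G(x)-G(y)\|_{HS}\le L_G\|x-y\|_H$.
\item[\textbf{(G2)}] One of the following bounds holds on $H$, with non negative
constants:
\begin{itemize}
\item[(i)] $\|G(x)\|_{HS}\le K_1$;
\item[(ii)] $\|G(x)\|_{HS}\le K_2+\tilde K_2\|x\|_H^\gamma$, where $0<\gamma<1$;
\item[(iii)] $\|G(x)\|_{HS}\le K_3+\tilde K_3\|x\|_H$.
\end{itemize}
\item[\textbf{(G3)}] For some integer $M\ge1$ there is a measurable map
$g:H\to L(H,U)$ with
\[
\|g\|_\infty:=\sup_{x\in H}\|g(x)\|_{L(H,U)}<\infty
\qquad\text{and}\qquad G(x)g(x)=\Pi_M\quad\text{for all }x\in H.
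\]
\end{itemize}
\end{Assumption}

Fix $f\in V^*$ and set $\cD(x)=f-\nu Ax-B(x,x)$. System \eqref{NS} becomes
\begin{equation}\label{NSabs}
\dd u=\cD(u)\,\dd t+G(u)\,\dd W,\qquad u(0)=x\in H.
\end{equation}
Its solution $u(\cdot;x)$ defines the semigroup
$P_t\varphi(x)=\EE\varphi(u(t;x))$, whose dual $P_t^*$ acts on measures. A
probability measure $\mu$ on $H$ is \emph{invariant} if $P_t^*\mu=\mu$ for all
$t\ge0$. We write $\|\cdot\|_*$ for the dual-Lipschitz norm. For probability
measures, convergence in this norm is equivalent to weak convergence, and also
to convergence of the integral of each bounded Lipschitz function
\cite[Theorem 11.3.3]{Dud}.

\begin{theorem}\label{main}
Assume (G1) and (G2). In case (G2)(iii) assume also
\begin{equation}\label{visc}
\nu>\frac{\tilde K_3^2}{2\lambda_1}.
\end{equation}
\begin{itemize}
\item[a)] Equation \eqref{NSabs} has an invariant measure $\mu$.
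\item[b)] There is an integer $\bar N$, depending only on $D$, $\nu$,
$\|f\|_{V^*}$ and the constants in (G1) and (G2), with the following property.
If (G3) holds with $M\ge\bar N$, then $\mu$ is the only invariant measure and
\[
\lim_{t\to\infty}\|P_t^*\delta_x-\mu\|_*=0\qquad\text{for every }x\in H.
\]
\end{itemize}
\end{theorem}

This contains every assertion of the main theorem of \cite{FZ}.

\begin{remark}\label{rem_cases}
Only case (iii) has to be considered. Case (i) is case (iii) with
$\tilde K_3=0$. In case (ii) the bound (iii) holds with
$\tilde K_3=\sqrt{\nu\lambda_1}$ and
$K_3=\sup_{s\ge0}(K_2+\tilde K_2s^\gamma-\tilde K_3s)<\infty$. Both choices
satisfy \eqref{visc}.
\end{remark}

From now on (G1), (G2)(iii) and \eqref{visc} are in force. We set
\[
a=\nu-\frac{\tilde K_3^2}{2\lambda_1}>0,\qquad
c=\|f\|_{V^*}+\frac{K_3\tilde K_3}{\sqrt{\lambda_1}},\qquad
b=K_3^2+\frac{c^2}{a},
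\]
and we take for $\bar N$ the least positive integer such that
\begin{equation}\label{Nbar}
\nu\lambda_{\bar N}>L_G^2+\frac{b}{a\nu}.
\end{equation}

\section{Well posedness results}\label{sec_wp}

All our estimates come from two inequalities, valid for $x,y\in V$ and $r=x-y$:
\begin{align}
2\langle\cD(x),x\rangle+\|G(x)\|_{HS}^2&\le b-a\|x\|_V^2,\label{coerc}\\
2\langle\cD(x)-\cD(y),r\rangle+\|G(x)-G(y)\|_{HS}^2
&\le-\nu\|r\|_V^2+\Big(L_G^2+\frac1\nu\|x\|_V^2\Big)\|r\|_H^2.\label{mono}
\end{align}
For \eqref{coerc}, use $\langle B(x,x),x\rangle=0$, (G2)(iii) and
\eqref{poincare} to bound the left-hand side by
$-2a\|x\|_V^2+2c\|x\|_V+K_3^2$, and then use
$2c\|x\|_V\le a\|x\|_V^2+c^2/a$. For \eqref{mono}, use (G1) and write
$B(x,x)-B(y,y)=B(r,x)+B(y,r)$. Here $\langle B(y,r),r\rangle=0$, while
\eqref{lady} gives
$2|\langle B(r,x),r\rangle|\le\nu\|r\|_V^2+\nu^{-1}\|x\|_V^2\|r\|_H^2$.

We also need \eqref{NSabs} with an additional force:
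\begin{equation}\label{forced}
\dd v=[\cD(v)+\Phi(t,v)]\,\dd t+G(v)\,\dd W,\qquad v(0)=y\in H.
\end{equation}
Here $\Phi:[0,\infty)\times\Omega\times H\to H$ is progressively measurable,
bounded, and Lipschitz in the last variable uniformly in the other two. A
\emph{solution} is an adapted process with paths in
$C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ that satisfies the integrated
equation in $V^*$.

Let $\cX=C([0,\infty);H)$, with coordinates $X_t(\omega)=\omega(t)$, natural
filtration $(\mathcal G_t)$ and shifts $\theta_t\omega=\omega(t+\cdot)$. The
Borel $\sigma$-field of $\cX$ is generated by the coordinates.

\begin{proposition}\label{wp}
Equation \eqref{forced} has a pathwise unique solution. The law $\bP_x$ on $\cX$
of the solution to \eqref{NSabs} does not depend on the stochastic basis or on
the Wiener process. These laws form a Markov family: for every Borel set
$\Lambda\subset\cX$ the map $x\mapsto\bP_x(\Lambda)$ is measurable, and
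$\bP_x(\theta_t^{-1}\Lambda\mid\mathcal G_t)=\bP_{X_t}(\Lambda)$.
\end{proposition}

\begin{proof}
This is classical. By \cite[Theorem 1.1]{LR} with $\alpha=\beta=2$, an equation
$\dd v=\cD_t(v)\,\dd t+G(v)\,\dd W$ with Lipschitz $G$ and a progressively
measurable, hemicontinuous drift $\cD_t:V\to V^*$ is uniquely solvable provided
that, for some constants $C,\eta>0$,
\begin{gather*}
2\langle\cD_t(x),x\rangle\le C(1+\|x\|_H^2)-\eta\|x\|_V^2,\qquad
2\langle\cD_t(x)-\cD_t(y),x-y\rangle\le C(1+\|x\|_V^2)\|x-y\|_H^2,\\
\|\cD_t(x)\|_{V^*}^2\le C(1+\|x\|_V^2)(1+\|x\|_H^2).
\end{gather*}
The same theorem gives the Markov property when the drift is deterministic and
autonomous. For $\cD_t=\cD+\Phi(t,\cdot)$ the three conditions follow from
\eqref{coerc}, \eqref{mono} and \eqref{lady}, respectively. Pathwise uniqueness
implies uniqueness in law by the Yamada-Watanabe theorem \cite{RSZ}.
\end{proof}

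\section{A Foias-Prodi estimate in expectation}\label{sec_FP}

\begin{lemma}\label{FPlem}
Let $u$ and $v$ solve \eqref{NSabs} and \eqref{forced} with the same Wiener
process, and let $r=u-v$. Suppose that $\kappa\ge0$ and a stopping time $\sigma$
satisfy
\begin{equation}\label{damping}
\nu\|r(t)\|_V^2+2\langle\Phi(t,v(t)),r(t)\rangle\ge\kappa\|r(t)\|_H^2
\qquad\text{for }t<\sigma.
\end{equation}
Then, for every $t\ge0$,
\begin{equation}\label{FPest}
\EE\Big[e^{\Gamma_\kappa(t\wedge\sigma)}\|r(t\wedge\sigma)\|_H^2\Big]
\le\|x-y\|_H^2,\quad\text{where}\quad
\Gamma_\kappa(t)=(\kappa-L_G^2)t-\frac1\nu\int_0^t\|u(s)\|_V^2\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
By the It\^o formula, \eqref{mono} and \eqref{damping}, up to time $\sigma$ we
have $\dd\|r\|_H^2\le-\Gamma_\kappa'\|r\|_H^2\,\dd t+\dd Y$, where $Y$ is a
continuous local martingale. Hence
\[
0\le e^{\Gamma_\kappa(t\wedge\sigma)}\|r(t\wedge\sigma)\|_H^2
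\le\|x-y\|_H^2+\int_0^{t\wedge\sigma}e^{\Gamma_\kappa(s)}\,\dd Y(s).
\]
The right-hand side is a non negative local martingale, so its expectation is at
most its initial value.
\end{proof}

\section{Ergodic results}\label{sec_erg}

We first construct an invariant measure. We then prove a criterion for
asymptotic stability, and finally check it for \eqref{NSabs}. Assumption (G3) is
used only in the last part.

\subsection{Existence of an invariant measure}

\begin{proposition}\label{exist}
There is an invariant measure $\mu$ with $\int_H\|x\|_V^2\,\mu(\dd x)\le b/a$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{FPlem} with $\Phi=0$, $\kappa=0$ and $\sigma=\infty$. The
weight $e^{\Gamma_0(t)}$ is positive and does not depend on $y$, so
$u(t;y)\to u(t;x)$ in probability as $y\to x$. Thus $(P_t)$ is Feller.

By Lemma \ref{energy}, the measures $\mu_T=\frac1T\int_0^TP_t^*\delta_0\,\dd t$
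satisfy $\int\|x\|_V^2\,\mu_T(\dd x)\le b/a$. The function $\|\cdot\|_V^2$ has
compact sublevel sets in $H$. Therefore $(\mu_T)$ is tight, and the bound passes
to a weak limit point $\mu$ as $T\to\infty$ by lower semicontinuity. For a
Feller semigroup every such limit point is invariant, by the Krylov-Bogoliubov
theorem \cite[Theorem 11.7]{DZ}.
\end{proof}

\subsection{An abstract result}

\begin{definition}
For $\omega,\omega'\in\cX$ we write $\omega\sim\omega'$ if
$\|\omega(t)-\omega'(t)\|_H\to0$ as $t\to\infty$. A Borel set
$\Lambda\subset\cX$ is called \emph{asymptotic} if $\omega\in\Lambda$ and
$\omega\sim\omega'$ imply $\omega'\in\Lambda$.
\end{definition}

The complement of an asymptotic set is asymptotic.

\begin{theorem}\label{criterion}
Let $(\bP_x)_{x\in H}$ be a Markov family on $\cX$, with semigroup $(P_t)$, such
that $\sup_t\bE_x\|X_t\|_H^2<\infty$ for each $x$. Let $z\in H$ and let $m$ be a
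non zero finite measure on $\cX$. Suppose that for every $\varepsilon>0$ there
is a constant $C_\varepsilon$ such that
\begin{equation}\label{doeblin}
m(\Lambda)\le\varepsilon\|y-z\|_H^2+C_\varepsilon\,\bP_y(\Lambda)^{1/2}
\qquad\text{for all $y\in H$ and all asymptotic $\Lambda$.}
\end{equation}
Then $P_t\varphi(x)-P_t\varphi(x')\to0$ as $t\to\infty$, for all $x,x'\in H$ and
all bounded Lipschitz functions $\varphi$.
\end{theorem}

\begin{proof}
Fix $x,x'$ and put $\bP=\frac12(\bP_x+\bP_{x'})$.

\emph{Step 1: every asymptotic set $\Lambda$ has $\bP(\Lambda)\in\{0,1\}$.}
Let $\Lambda_n$ be the set of paths $\omega$ such that the delayed path
$t\mapsto\omega((t-n)^+)$ lies in $\Lambda$. This set is asymptotic. Delaying
$\theta_n\omega$ gives the path $t\mapsto\omega(t\vee n)$, which is equivalent
to $\omega$, so $\Lambda=\theta_n^{-1}\Lambda_n$. The Markov property and the
martingale convergence theorem yield
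\[
\bP_{X_n}(\Lambda_n)=\bP(\Lambda\mid\mathcal G_n)\longrightarrow\one_\Lambda
\qquad\bP\text{-a.s.}
\]
Apply \eqref{doeblin} to $\Lambda_n$ with $y=X_n$, and integrate over
$\Lambda^c$:
\[
\bP(\Lambda^c)\,m(\Lambda_n)\le\varepsilon\sup_t\bE\|X_t-z\|_H^2
+C_\varepsilon\,\bE\big[\one_{\Lambda^c}\,\bP_{X_n}(\Lambda_n)^{1/2}\big].
\]
The last term tends to zero by dominated convergence, and $\varepsilon$ is
arbitrary. Hence $\bP(\Lambda^c)m(\Lambda_n)\to0$. The same argument applied to
$\Lambda^c$ gives $\bP(\Lambda)m(\Lambda_n^c)\to0$. Since
$m(\Lambda_n)+m(\Lambda_n^c)=m(\cX)>0$, one of $\bP(\Lambda)$ and
$\bP(\Lambda^c)$ is zero.

\emph{Step 2: convergence.}
Let $t_j\to\infty$ be such that $P_{t_j}\varphi(x)-P_{t_j}\varphi(x')$ has a
limit $d$. It is enough to show that $d=0$. The Banach-Saks theorem
\cite[\S38]{RN} states that a bounded sequence in $L^2$ has a subsequence whose
arithmetic means converge in norm. So we may assume that
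\[
\xi_n=\frac1n\sum_{j=1}^n\varphi(X_{t_j})
\]
converges in $L^2(\bP)$, and hence $\bP$-a.s.\ along a subsequence $(n_i)$.
Define $\xi=\limsup_i\xi_{n_i}$ on all of $\cX$. If $\omega\sim\omega'$, then
$\xi_n(\omega)-\xi_n(\omega')\to0$ because $\varphi$ is Lipschitz, and so
$\xi(\omega)=\xi(\omega')$. The sets $\{\xi\le s\}$ are therefore asymptotic,
and by Step 1 the function $\xi$ is $\bP$-a.s.\ constant. Since
$\bP_x,\bP_{x'}\le2\bP$, dominated convergence gives
\[
d=\lim_{i\to\infty}\big(\bE_x\xi_{n_i}-\bE_{x'}\xi_{n_i}\big)
=\bE_x\xi-\bE_{x'}\xi=0.\qedhere
\]
\end{proof}

\subsection{Uniqueness of the invariant measure and asymptotic stability}

\begin{proposition}\label{lower}
If (G3) holds with $M\ge\bar N$, then the laws of the solutions to \eqref{NSabs}
satisfy \eqref{doeblin} for some $z\in H$ and some non zero finite measure $m$.
\end{proposition}

\begin{proof}
Put $\kappa=\nu\lambda_M$. By \eqref{Nbar} we can fix $\delta>0$ with
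$2\delta<\kappa-L_G^2-b/(a\nu)$.

\emph{Step 1: the reference solution.}
Take $\mu$ from Proposition \ref{exist}. Under
$\bP_\mu=\int\bP_x\,\mu(\dd x)$ the sequence $\int_{n-1}^n\|X_s\|_V^2\,\dd s$ is
stationary, with mean at most $b/a$. By the Birkhoff theorem its arithmetic
means converge a.s.\ to a random variable with the same mean. Consequently the
event
\[
\Big\{\limsup_{t\to\infty}\frac1t\int_0^t\|X_s\|_V^2\,\dd s\le\frac ba\Big\}
\]
has positive probability under $\bP_\mu$, and hence under $\bP_z$ for some
$z\in H$. Let $u=u(\cdot;z)$ and let $\Gamma_\kappa$ be as in \eqref{FPest}.
When the path of $u$ lies in this event, the continuous function
$\Gamma_\kappa(t)-2\delta t$ tends to $+\infty$ and is thus bounded below. So
there is $R>0$ such that
\[
E=\{\Gamma_\kappa(t)\ge2\delta t-R\ \text{ for all }t\ge0\}
\]
has positive probability. We define $m(\Lambda)=\PP(E\cap\{u\in\Lambda\})$.

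\emph{Step 2: the truncated control.}
Fix $\varepsilon>0$ and $y\in H$, and put $k=(e^R/\varepsilon)^{1/2}$. Let
$\pi_t$ be the nearest point projection of $H$ onto the closed ball with center
$0$ and radius $ke^{-\delta t}$; it is $1$-Lipschitz. Let $v$ solve
\eqref{forced} with
\[
\Phi(t,w)=\frac\kappa2\,\Pi_M\,\pi_t\big(u(t)-w\big).
\]
Set $r=u-v$ and $\sigma=\inf\{t\ge0:\|r(t)\|_H\ge ke^{-\delta t}\}$. For
$t<\sigma$ we have $\Phi(t,v(t))=\frac\kappa2\Pi_Mr(t)$, so \eqref{damping}
holds by \eqref{poincare}. On $E\cap\{\sigma\le t\}$ we have
$e^{\Gamma_\kappa(\sigma)}\|r(\sigma)\|_H^2\ge e^{-R}k^2=1/\varepsilon$. Using
Lemma \ref{FPlem} and letting $t\to\infty$, we get
\[
\PP(E\cap\{\sigma<\infty\})\le\varepsilon\|y-z\|_H^2.
\]
On $\{\sigma=\infty\}$ we have $u\sim v$. Therefore, for every asymptotic set
$\Lambda$,
\begin{equation}\label{step2}
m(\Lambda)\le\varepsilon\|y-z\|_H^2+\PP(v\in\Lambda).
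\end{equation}

\emph{Step 3: removing the control.}
Let $h(t)=g(v(t))\Phi(t,v(t))$. Since $\Phi$ takes values in $\Pi_MH$,
assumption (G3) gives $G(v(t))h(t)=\Phi(t,v(t))$. Because of the truncation,
\[
\int_0^\infty\|h(t)\|_U^2\,\dd t\le
J:=\frac{\kappa^2k^2\|g\|_\infty^2}{8\delta},
\]
and the constant $J$ does not depend on $y$. By the Novikov condition, both
variables
\[
Z_\pm=\exp\Big(\pm\int_0^\infty\langle h,\dd W\rangle_U
-\frac12\int_0^\infty\|h\|_U^2\,\dd t\Big)
\]
have mean one. By the Girsanov theorem \cite[Chapter 10]{DZ}, the process
$\widetilde W=W+\int_0^\cdot h\,\dd t$ is a cylindrical Wiener process under the
equivalent probability $Z_-\,\dd\PP$. Now $v$ solves \eqref{NSabs} with
$\widetilde W$ in place of $W$ and with initial value $y$. Hence
$\EE[Z_-\one_{\{v\in\Lambda\}}]=\bP_y(\Lambda)$ by Proposition \ref{wp}. Since
$Z_+Z_-\ge e^{-J}$, the Cauchy-Schwarz inequality gives
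\[
\PP(v\in\Lambda)\le e^{J/2}\,\EE\big[Z_+^{1/2}Z_-^{1/2}\one_{\{v\in\Lambda\}}\big]
\le e^{J/2}\,\bP_y(\Lambda)^{1/2}.
\]
Together with \eqref{step2}, this is \eqref{doeblin} with
$C_\varepsilon=e^{J/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{rem_cases} it suffices to treat case (G2)(iii). Part a) is
Proposition \ref{exist}. For part b), Lemma \ref{energy} and Proposition
\ref{lower} give the hypotheses of Theorem \ref{criterion}. Let $\mu$ be any
invariant measure, let $x\in H$ and let $\varphi$ be bounded and Lipschitz. By
dominated convergence,
\[
P_t\varphi(x)-\int_H\varphi\,\dd\mu
=\int_H\big(P_t\varphi(x)-P_t\varphi(x')\big)\,\mu(\dd x')\longrightarrow0
\qquad\text{as }t\to\infty.
\]
Thus $\|P_t^*\delta_x-\mu\|_*\to0$. Since $P_t^*\delta_x$ has only one limit,
there is only one invariant measure.
\end{proof}

\section{Final remarks}\label{sec_final}

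In \cite{FZ} the factor $3$ in \eqref{three} comes from the need for bounded
moments of order above four. The factor $11$ comes from the need for
$\EE\|u(t)-v(t)\|_H^2$ to be integrable in time. Neither need arises here,
because the steering is allowed to fail outside an event $E$ whose probability
may be arbitrarily small. Condition \eqref{visc} is used only to obtain
\eqref{coerc}.

The zero-one law also gives a strong law of large numbers from every initial
velocity. For bounded Lipschitz $\varphi$, the upper and lower limits of
$\frac1T\int_0^T\varphi(X_t)\,\dd t$ do not change when a path is replaced by an
equivalent one. By Step 1 of the proof of Theorem \ref{criterion}, each is
$\bP_x$-a.s.\ equal to a constant that does not depend on $x$. The Birkhoff
theorem under $\bP_\mu$ shows that both constants equal $\int\varphi\,\dd\mu$.

The argument is qualitative. Like the theorem of \cite{FZ}, it gives no rate of
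convergence to $\mu$. It also does not recover the rates of synchronization of
\cite[Section 4]{FZ}, which it bypasses and which may be useful for quantitative
mixing.

\appendix
\section{A priori estimates}\label{app}

\begin{lemma}\label{energy}
For every $t\ge0$, the solution to \eqref{NSabs} satisfies
\[
a\,\EE\int_0^t\|u(s)\|_V^2\,\dd s\le\|x\|_H^2+bt,\qquad
\EE\|u(t)\|_H^2\le\|x\|_H^2+\frac{b}{a\lambda_1}.
\]
\end{lemma}

\begin{proof}
The It\^o formula and \eqref{coerc} give
$\dd\|u\|_H^2+a\|u\|_V^2\,\dd t\le b\,\dd t+\dd Y$, where $Y$ is a continuous
local martingale. By \eqref{poincare} it follows that
$\dd\big(e^{a\lambda_1t}\|u\|_H^2\big)\le e^{a\lambda_1t}(b\,\dd t+\dd Y)$.
Integrate both inequalities up to $t\wedge\tau_n$, where the stopping times
$\tau_n\uparrow\infty$ localize the stochastic integrals. Then take expectations
and let $n\to\infty$, using the Fatou lemma.
\end{proof}

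\addcontentsline{toc}{section}{\numberline{}Bibliography}
\end{document}
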